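\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,bm,a4wide}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\bz}{{\bf z}}
\newcommand{\by}{{\bf y}}
\newcommand{\bi}{{\bf i}}
\newcommand{\bze}{{\bm\zeta}}
\newcommand{\bs}{{\bm\sigma}}
\newcommand{\MM}{{\cal M}}
\newcommand{\FF}{{\cal F}}
\newcommand{\HH}{{\cal H}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\begin{document}

\begin{center}
{\bf\Large On the cancellations in the hard-sphere hierarchy\\[2mm]
for empirical measures}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}
\noindent
{\bf Abstract.} We give a short proof of the theorem of Pulvirenti and
Simonella that the empirical marginals of $N$ hard spheres satisfy the BBGKY
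series expansion. We match the terms of the expansion in pairs with the same
final state and opposite signs. For each choice of the observed particles one
term is left over: it is their backward cluster, and it carries the true motion.
The argument treats all times and all orders at once.

\vspace{1cm}

\section{Introduction}

The marginals of a gas of hard spheres can be expressed through the initial data
by a signed sum over fictitious trajectories, on which Lanford based his
derivation of the Boltzmann equation \cite{La75}. This paper is about the way in
which that sum reproduces a single true trajectory. Take $N$ identical spheres
of diameter $\e$ in $\R^3$, and let $z_i(t)=(x_i(t),v_i(t))$ be the position and
velocity of the $i$-th one. The {\em empirical marginals} are the probability
measures
\begin{equation}\label{emp}
\Delta_j(t)=\frac1{(N)_j}\sum_{\bi}\delta_{\bz_\bi(t)}\;,\qquad
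\bz_\bi(t)=\big(z_{i_1}(t),\dots,z_{i_j}(t)\big)\;,\qquad j=1,\dots,N\;,
\end{equation}
where $\bi=(i_1,\dots,i_j)$ runs over the lists of $j$ distinct labels, and
$(N)_j=N(N-1)\cdots(N-j+1)$. In particular $\Delta_1$ is the empirical measure.

For absolutely continuous states, the hard-sphere (H-S) BBGKY hierarchy goes back
to Cercignani \cite{Ce72}, and rigorous derivations are given in
\cite{Sp85,IP87,Si14,GST13}. Pulvirenti and Simonella \cite[Theorem 1]{PS15}
proved that its series expansion holds also for the singular measures
\eqref{emp}. They cut $[0,t)$ into intervals containing at most one collision,
chosen so that erasing a colliding particle causes no further collision. On each
interval they compute the terms of order zero and one, and check that the others
vanish. They then join the intervals by the semigroup property of the series.
The same scheme is applied to the Boltzmann--Enskog equation in \cite{PST18}.
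Two other routes are indicated in \cite{PS15}: approximation by smooth measures,
and the method of \cite{Si14}, which integrates out the particles one at a time
by operations on trees and exhibits some classes of cancelling terms. As noted in
\cite[Remark 2]{PS15}, these proofs do not describe the whole set of cancellations.

Here we describe that set, and the description is itself a shorter proof. Follow
a fictitious trajectory until it first departs from the true one. At that instant
a particle has missed a true collision, either because its partner is absent, or
because the partner is deleted with a minus sign. In each case there is only one
possible past. Exchanging the two pasts leaves the future unchanged and reverses
the sign. Hence everything cancels, except the one trajectory that never departs
from the true motion.

No subdivision of time or semigroup property is needed, and no term of the series
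has to be computed. We also do without the assumption, made in \cite{PS15}, that
every subset of the initial configuration has a regular dynamics of its own.

The elementary compensation between an absent partner and a negative node is the
one found in \cite{PS15} between the terms of order zero and one. The surviving
trajectory is the backward cluster of Aoki, Pulvirenti, Simonella and Tsuji
\cite{APST15}. Exchanging pieces of paths at a first bad event is a classical
device of combinatorics, see for instance \cite{GV85}. Our contribution is to
observe that the uniqueness of backward clusters turns the elementary compensation
into a pairing of the entire expansion.

\smallskip

Section \ref{sec:hier} contains the definitions needed to state the result. The
proof is in Section \ref{sec:micro}, followed by some remarks and by the
extension to general initial measures.

\section{The hierarchy}\label{sec:hier}

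In Section \ref{sec:prel} we fix our conventions on the dynamics. In Sections
\ref{sec:tree} and \ref{sec:weak} we recall the series expansion and the meaning
given to it in \cite{PS15} for singular data.

\subsection{Preliminaries on the dynamics}\label{sec:prel}

Initial configurations are taken in
$$
\MM_N=\big\{\bz_N\in\R^{6N}\ \big|\ |x_i-x_k|>\e\ \text{ for } i\ne k\big\}\;.
$$
The spheres move freely until two of them, $a$ and $b$, are in {\em contact},
that is $x_b=x_a+\e\om$ with $\om\in S^2$. Their velocities are then replaced by
\begin{equation}\label{coll}
v_a'=v_a+\om\,[\om\cdot(v_b-v_a)]\;,\qquad
v_b'=v_b-\om\,[\om\cdot(v_b-v_a)]\;.
\end{equation}
The contact is {\em grazing} if $\om\cdot(v_b-v_a)=0$. Otherwise both velocities
change. All trajectories are taken left-continuous, so that the state at a
collision time is the incoming one. This choice matches the strict inequality
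$t_1<t$ in the expansion below.

A motion is {\em regular} if it has no grazing contact and at most one pair is in
contact at any instant. We denote by $\MM_N^*\subset\MM_N$ the set of
configurations whose motion is defined and regular for all times. It has full
Lebesgue measure \cite{Ale75}. We recall the following bound \cite{BFK98}, whose
only role is to make our sums finite.

\begin{prop}\label{prop:fin}
There is an integer $\overline N$, depending only on $N$, such that a regular
motion of at most $N$ identical hard spheres in $\R^3$ has at most $\overline N$
collisions, on whatever time interval it is defined.
\end{prop}

\subsection{Tree expansion}\label{sec:tree}

Fix $t>0$. A {\em tree} $\Gamma(j,n)$ is a list $(k_1,\dots,k_n)$ with
$k_r\in\{1,\dots,j+r-1\}$. Given a tree and the parameters
\begin{equation}\label{par}
\bze_j\in\R^{6j}\;,\qquad t>t_1>\dots>t_n>0\;,\qquad
\om_r\in S^2\;,\quad v_{j+r}\in\R^3\quad(r=1,\dots,n)\;,
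\end{equation}
the {\em interacting backward flow} (IBF) $\bze(s)$, with components
$\zeta_i=(\xi_i,\eta_i)$, is built as follows. Start at time $t$ with $j$ spheres
in the state $\bze_j$, and run the H-S dynamics backwards. At time $t_r$ add
sphere $j+r$, with position $\xi_{k_r}(t_r)+\e\om_r$ and velocity $v_{j+r}$. Set
$$
B_r=\om_r\cdot\big(v_{j+r}-\eta_{k_r}(t_r+)\big)\;,\qquad \sigma_r=\sgn B_r\;.
$$
If $\sigma_r=+$ the new pair is outgoing, and it undergoes at once a backward
collision. If $\sigma_r=-$ it is incoming, and the velocities are kept. Continue
with the dynamics of $j+r$ spheres, and so on down to time zero. We retain only
those parameters for which no spheres overlap and the motion is regular on
$[0,t)$, the contacts at the times $t_r$ included (see Remark 2 on this
convention).

For marginals $f_j(t)$ having a density, the BBGKY expansion reads
\begin{equation}\label{series}
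f_j(\bze_j,t)=\sum_{n=0}^{N-j}(N-j)_n\,\e^{2n}\sum_{\Gamma(j,n)}
\int d\Lambda\,\Big(\prod_{r=1}^nB_r\Big)\,f_{j+n}(\bze(0),0)\;,
\end{equation}
where $d\Lambda=\prod_r dt_r\,d\om_r\,dv_{j+r}$, restricted to the retained
parameters, and $(N-j)_0=1$.

\subsection{Weak formulation}\label{sec:weak}

For $\by\in\MM_{j+n}$, let $\FF_{\Gamma,\bs}(\by)$ be the set, possibly empty, of
the IBFs with tree $\Gamma$, signs $\bs=(\sigma_1,\dots,\sigma_n)$ and
$\bze(0)=\by$. Read forwards in time, such a flow is a regular H-S motion issued
from $\by$, modified at the times $t_n<\dots<t_1$. At time $t_r$ sphere $j+r$
reaches sphere $k_r$ and is deleted. Sphere $k_r$ is deflected according to
\eqref{coll} if $\sigma_r=+$, and keeps its velocity if $\sigma_r=-$.

Conversely, each forward motion of this kind is the IBF of exactly one choice of
\eqref{par}. Indeed $\bze_j$, $t_r$ and $\om_r$ are read off the motion, and
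$v_{j+r}$ is the velocity of the deleted sphere, after or before \eqref{coll}
according as $\sigma_r=+$ or $-$. Since the motion is determined by choosing
$t_n,\dots,t_1$ successively among at most $\overline N$ contact times,
\begin{equation}\label{card}
\#\FF_{\Gamma,\bs}(\by)\le\overline N^{\,n}\;.
\end{equation}

The map from \eqref{par} to $\bze(0)$ has Jacobian $\e^{2n}\prod_r|B_r|$.
Therefore \eqref{series}, tested against a function $\phi$ on $\R^{6j}$, takes
the form
\begin{equation}\label{weak}
\int\phi\,df_j(t)=\sum_{n=0}^{N-j}(N-j)_n\sum_{\Gamma(j,n)}\sum_{\bs}
\Big(\prod_{r=1}^n\sigma_r\Big)\int f_{j+n}(d\by,0)
\sum_{\bze\in\FF_{\Gamma,\bs}(\by)}\phi(\bze(t))\;.
\end{equation}
For singular measures, \eqref{weak} is the {\em definition} of the expansion
\cite[Section 2.3]{PS15}, and \eqref{series} with Dirac masses is a notation for
it. In that reference the elements of $\FF_{\Gamma,\bs}(\by)$ are called
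interacting forward flows.

\section{Microscopic solutions and pairing of histories}\label{sec:micro}

Fix $\bz_N\in\MM_N^*$. We call its evolution $\bz_N(s)$ the {\em true} motion. Our
aim is to prove \eqref{weak} for $f_j=\Delta_j$. We begin by giving the particles
of each flow their true labels.

A {\em history} $h$ on $[0,\theta]$, $\theta>0$, is a motion of the following
kind. Some of the particles $1,\dots,N$ start from their true initial states,
$\zeta_i(0)=z_i$, and the others are absent. The particles present move freely
between contacts. The contacts in $[0,\theta)$ are finite in number, non-grazing,
and occur one pair at a time. Each of them is of one of three types:
\begin{itemize}
\item a {\em recollision}: the rule \eqref{coll} is applied and both particles
remain;
\item a {\em positive deletion}: the rule \eqref{coll} is applied and one of the
two is deleted;
\item a {\em negative deletion}: one of the two is deleted and the other keeps
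its velocity.
\end{itemize}
Let $I(s)$ be the set of particles present at time $s$, including one that is
deleted at $s$, and let $I(s+)$ be the set present just afterwards. We write
$\HH(\theta,K)$ for the set of histories on $[0,\theta]$ with $I(\theta)=K$, and
$\sgn h=(-1)^m$ if $h$ has $m$ negative deletions.

Insert $\Delta_{j+n}(0)$ in the right hand side of \eqref{weak}. A term of the
resulting sum is specified by $n$, $\Gamma$, $\bs$, distinct labels
$i_1,\dots,i_{j+n}$ and a flow in $\FF_{\Gamma,\bs}(z_{i_1},\dots,z_{i_{j+n}})$.
Giving the label $i_r$ to the $r$-th sphere, we obtain a list
$\bi=(i_1,\dots,i_j)$ and a history on $[0,t]$ whose final set is
$\{\bi\}=\{i_1,\dots,i_j\}$. Every such list and history arise exactly once:
$i_{j+1},\dots,i_{j+n}$ must be the deleted particles, from the last to the first,
their partners determine $\Gamma$, and the types of deletion determine $\bs$. As
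$(N-j)_n/(N)_{j+n}=1/(N)_j$, the right hand side of \eqref{weak} equals
$$
\frac1{(N)_j}\sum_\bi\ \sum_{h\in\HH(t,\{\bi\})}\sgn h\ \phi\big(\bze^h_\bi(t)\big)\;,
$$
where $\bze_\bi^h$ lists the states of the particles $\bi$ in $h$. The sum is
finite by \eqref{card}. Thus it suffices to show that, for each $\bi$,
\begin{equation}\label{key}
\sum_{h\in\HH(t,\{\bi\})}\sgn h\ \phi\big(\bze^h_\bi(t)\big)=\phi\big(\bz_\bi(t)\big)\;.
\end{equation}

\smallskip

We say that a history on $[0,\theta]$ is {\em faithful up to $s$} if
$\zeta_i(u)=z_i(u)$ for all $u\le s$ and $i\in I(u)$. If this holds with
$s=\theta$, we call it {\em faithful}.

Let $h$ be faithful up to $s<\theta$. If no true collision occurs at $s$, then $h$
has no contact at $s$, and it stays faithful a little longer. Suppose instead that
$a$ and $b$ collide at $s$ in the true motion, and put $K=I(s+)$. If $K$ contains
just one of the two, call that one $a$. The possibilities are the following.
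\begin{center}
\begin{tabular}{c|c|c|l|c}
case & $K\cap\{a,b\}$ & $I(s)$ & event in $h$ at time $s$ & faithful just after $s$\\
\hline
1 & $\emptyset$ & $K$ & no contact & yes\\
2 & $\{a,b\}$ & $K$ & recollision & yes\\
3 & $\{a\}$ & $K\cup\{b\}$ & positive deletion of $b$ & yes\\
\hline
4 & $\{a\}$ & $K\cup\{b\}$ & negative deletion of $b$ & no\\
5 & $\{a\}$ & $K$ & no contact & no
\end{tabular}
\end{center}
Indeed, no pair other than $\{a,b\}$ can be in contact in $h$ at time $s$. If both
particles belong to $I(s)$ we are in case 2, 3 or 4, and otherwise in case 1 or 5.
In cases 1--3 each particle of $K$ leaves with its true velocity. In cases 4 and 5
particle $a$ keeps its velocity, whereas in the true motion it is deflected.

The upper and the lower part of the table give one property each.

\medskip
\noindent{\bf Property 1.} {\em For every $\theta>0$ and every nonempty
$K\subset\{1,\dots,N\}$, the set $\HH(\theta,K)$ contains exactly one faithful
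history, denoted by $C(\theta,K)$. It has no negative deletion.}

\smallskip
\noindent{\em Proof.} A faithful history is determined by the sets $I(s)$. These
can change only at the finitely many true collision times in $(0,\theta)$, where
one of the cases 1--3 must hold. Whatever $I(s+)$ is, exactly one of these three
cases is compatible with it, and that case prescribes $I(s)$. Going backwards from
$I(\theta)=K$, all the sets are therefore forced.

Conversely, define the sets in this way, and let the particles present follow
their true trajectories. At each true collision either neither partner is present,
or both are and we have a recollision or a positive deletion. So this is a
history, it is faithful, and it has no negative deletion. \hfill$\square$

\smallskip
In words, $C(\theta,K)$ is obtained by following $K$ backwards along the true
motion and adding every particle that hits the group collected so far. It is the
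{\em backward cluster} of $K$.

\medskip
\noindent{\bf Property 2.} {\em For every nonempty $J\subset\{1,\dots,N\}$, the
histories in $\HH(t,J)$ which are not faithful split into pairs $\{h,h^*\}$ having
the same state at time $t$ and opposite signs.}

\smallskip
\noindent{\em Proof.} Let $h$ be such a history, and let $\tau$ be the supremum of
the times up to which it is faithful. By left-continuity $h$ is faithful up to
$\tau$, hence $\tau<t$. By the discussion above, $\tau$ is a true collision time
(so $\tau>0$), at which case 4 or case 5 holds. Let $K=I(\tau+)$, $a$ and $b$ be
as in the table. By Property 1, the part of $h$ up to and including time $\tau$
is, respectively,
\begin{equation}\label{pasts}
\begin{array}{l}
C(\tau,K\cup\{b\})\;,\ \text{ followed by the negative deletion of $b$ at time $\tau$};\\[1mm]
C(\tau,K)\;,\ \text{ with no contact at time $\tau$}.
\end{array}
\end{equation}
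Again by Property 1, both of these pasts exist. Both leave the same particles in
the same states at time $\tau+$, namely the particles $i\in K$ in the incoming
states $z_i(\tau)$. We may therefore replace the past of $h$ by the other one and
keep the motion on $(\tau,t]$. This defines $h^*\in\HH(t,J)$, with the same final
state as $h$.

The first past in \eqref{pasts} has one negative deletion and the second has none,
so $\sgn h^*=-\sgn h$. Finally $h^*$ is also faithful up to $\tau$ and no further,
so it has the same $\tau$, $K$ and $b$ as $h$. Hence $(h^*)^*=h$. \hfill$\square$

\medskip

By Property 2, only faithful histories contribute to the left hand side of
\eqref{key}. By Property 1 there is one of them, it has sign $+$, and it ends in
$\bz_\bi(t)$. This proves \eqref{key}, and with it the theorem of \cite{PS15}, in
the following form.

\begin{thm}\label{thm:main}
Let $\bz_N\in\MM_N^*$. For every $t>0$, every $j=1,\dots,N$ and every function
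$\phi:\R^{6j}\to\R$, the empirical marginals \eqref{emp} satisfy the BBGKY
expansion:
$$
\int\phi\,d\Delta_j(t)=\sum_{n=0}^{N-j}(N-j)_n\sum_{\Gamma(j,n)}\sum_{\bs}
\Big(\prod_{r=1}^n\sigma_r\Big)\int\Delta_{j+n}(d\by,0)
\sum_{\bze\in\FF_{\Gamma,\bs}(\by)}\phi(\bze(t))\;.
$$
On the right hand side, all the terms cancel in pairs except those given by the
backward clusters $C(t,\{\bi\})$.
\end{thm}

\noindent{\bf Remark 1\ \ } Consider the example of \cite[Remark 2]{PS15}. Three
spheres undergo the true collisions $c_1=(2,3)$, $c_2=(1,2)$, $c_3=(2,3)$,
$c_4=(1,2)$, in this order, and $J=\{1\}$. The backward cluster deletes $3$ at
$c_3$ and $2$ at $c_4$, both positively. Another history $h$ deletes $3$ at $c_1$
and $2$ at $c_2$, both positively. It is faithful up to $c_4$, where particle $1$
finds no partner (case 5). Then $h^*$ deletes $3$ positively at $c_3$ and $2$
negatively at $c_4$. This is the compensating term identified there. Note that
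$h$ and $h^*$ belong here to the same order $n=2$ of the series.

\medskip
\noindent{\bf Remark 2\ \ } A fictitious flow may run into a grazing, multiple or
simultaneous contact even if the true motion is regular. We have discarded such
flows, but the choice is immaterial. Suppose that some of them are continued, by
any rule depending only on the time and on the states of the particles present,
and leaving the sums finite. A faithful piece of history never meets such a
contact, so the table and Property 1 are unchanged. The contact can occur only
after $\tau$, where $h$ and $h^*$ coincide, so Property 2 is unchanged as well.
This is why no condition on the subsets of $\bz_N$ is needed.

\medskip
\noindent{\bf Remark 3\ \ } In the true motion, on the other hand, simultaneous
collisions have to be excluded. Let $N=4$, and let $1$ hit $3$ at the same instant
in $(0,t)$ at which, far away, $2$ hits $4$. A flow ending in $(z_1(t),z_2(t))$
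would need two deletions with $t_1=t_2$. Thus the expansion for $j=2$ gives no
mass to this point, while $\Delta_2(t)$ does.

\medskip

As in \cite{PS15}, statistical states are reached by averaging.

\begin{cor}
Let $W_0$ be a Borel probability measure concentrated on $\MM_N^*$ and symmetric
in the particles, and let $f_j(t)$ be the marginals of its evolution. Then
\eqref{weak} holds for all $t>0$ and all bounded Borel functions $\phi$. If $W_0$
has a density, then \eqref{series} holds almost everywhere.
\end{cor}

\noindent{\em Proof.} By symmetry, $f_j(t)$ is the $W_0$-average of $\Delta_j(t)$
for all $j$ and all $t\ge0$. The function
$\by\mapsto\sum_{\bze\in\FF_{\Gamma,\bs}(\by)}\phi(\bze(t))$ is bounded, by
\eqref{card}. It is Borel, because a flow is specified by the ranks of the
contacts at which its deletions occur, and the successive contact times and states
are Borel functions of $\by$. Integrating the identity of Theorem \ref{thm:main}
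against $W_0$ gives \eqref{weak}.

If $W_0$ has a density, we undo the change of variables of Section \ref{sec:weak}
and obtain \eqref{series} tested against $\phi$. The integrals converge
absolutely by \eqref{card}, and $\phi$ is arbitrary. \hfill$\square$

\end{document}
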